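\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Minimal Entropy Conditions in Several Space Dimensions]
{Minimal Entropy Conditions for Hamilton--Jacobi Systems in Several Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entropy solutions, minimal entropy conditions, multidimensional systems,
viscosity solutions, nonconvex Hamiltonians, removable sets, convex integration}

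\begin{abstract}
The gradient of a solution of $w_t+f(\nabla w)=0$ in $n$ space dimensions solves a
system of $n$ conservation laws. We determine, for every $n$, when the classical
entropy conditions for this system select the viscosity solution. Oleinik's jump
condition does so among $BV$ solutions if and only if the Hessian of $f$ has at most
one eigenvalue of each sign. Lax's entropy inequalities do so among bounded solutions
if $f$ is affine on a hyperplane through each point and, for analytic $f$, only then.
A single smooth convex entropy does so if and only if $f$ is convex or concave and its
Hessian has rank at most one. As a consequence, a coupled nonlinear system in two space
dimensions has exactly one entropy solution for all bounded curl-free data, although no
single smooth entropy selects this solution. The proofs use a sharp theorem on removable
sets for viscosity solutions, a family of Kruzhkov-type entropies, and convex integration.
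\end{abstract}
\maketitle

\section{Introduction}
We study entropy conditions for the following system of $n$ conservation laws in $n$
space dimensions:
\begin{equation}\label{S}
u_t+\nabla\big(f(u)\big)=0,\qquad \partial_iu_j=\partial_ju_i .
\end{equation}
Here $f$ is a smooth scalar function on an open convex set $\U\subset\R^n$. The bounded
weak solutions of \eqref{S} are the gradients $u=\nabla w$ of the Lipschitz functions
that solve almost everywhere the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
w_t+f(\nabla w)=0 .
\end{equation}

For $n=1$, \eqref{S} is a scalar conservation law, and three classical conditions make
its weak solutions unique. Oleinik's chord condition on the jumps suffices among $BV$
solutions \cite{Ol,Vo}. The inequalities
\begin{equation}\label{EI}
\eta(u)_t+\operatorname{div}q(u)\le0
\end{equation}
for all convex entropies $\eta$ suffice among bounded solutions \cite{Kr70}. Finally,
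in answer to a question of Kruzhkov, Panov \cite{Pa} showed that one uniformly convex
entropy is enough if $f$ is uniformly convex. Other proofs of this \emph{minimal entropy
condition} are due to De Lellis--Otto--Westdickenberg \cite{DOW} and Krupa--Vasseur
\cite{KV}. Cao--Chen \cite{CC} extended it to every convex flux, every strictly convex
entropy, and certain unbounded solutions. In all three cases the selected solution is
the derivative of the viscosity solution of \eqref{HJ}; see \cite{CL,KR}.

As \cite{CC} points out, the question matters most for systems. There the known answers
for bounded solutions are largely negative. One entropy does not give uniqueness for the
$p$-system, as shown recently by Krupa \cite{Krupa} and Lorent--Peng \cite{LP}. In
several dimensions, \eqref{EI} does not give uniqueness for the Euler equations
\cite{DS}. Even the Keyfitz--Kranzer system is ill posed in $L^\infty$ \cite{Br},
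although it is well posed for renormalized solutions when the modulus of the data is in
$BV$ \cite{ABD}.

For \eqref{S} with $n\ge2$, Jin--Xin \cite{JX} observed that the vanishing viscosity
limits of \eqref{S} and \eqref{HJ} correspond. If $f$ is uniformly convex, the viscosity
solution is characterized by semiconcavity \cite{Kr67,Li}, but this criterion fails for
nonconvex $f$ \cite{Is}. For general $f$, the viscosity inequalities reduce to the chord
condition across one smooth interface \cite{CEL}; see \cite{Be} for semiconcave
singularities. We have found no characterization of viscosity solutions by the
inequalities \eqref{EI} when $n\ge2$.

Our aim is to decide, in every dimension, when each of the three conditions selects the
viscosity solution. The answers are geometric:
\begin{enumerate}
\item[(i)] Oleinik's condition suffices in $BV$ exactly when $f''$ has at most one
positive and at most one negative eigenvalue.
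\item[(ii)] Lax's condition, that is, \eqref{EI} for all convex entropies, suffices in
$L^\infty$ when each state lies on a hyperplane on which $f$ is affine. For analytic $f$
this is also necessary.
\item[(iii)] One smooth convex entropy suffices in $L^\infty$ exactly when $f$ is convex
or concave and $\rank f''\le1$.
\end{enumerate}
For $n=1$, the conditions on $f$ in (i) and (ii) always hold, and the one in (iii) is
convexity or concavity.

The basic example is $f(u)=u_1u_2$, the Hamiltonian of the anisotropic KPZ equation
\cite{Wo,BT}:
\begin{equation}\label{model}
\partial_tu_1+\partial_1(u_1u_2)=0,\qquad \partial_tu_2+\partial_2(u_1u_2)=0,\qquad
\partial_2u_1=\partial_1u_2 .
\end{equation}
This system has the uniformly convex entropy $\frac12|u|^2$. We show that it has exactly
one entropy solution for all bounded curl-free data, without any smallness or $BV$
assumption. The entropy $\frac12|u|^2$ excludes every inadmissible shock, just as for the
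Burgers equation, and it gives uniqueness in $BV$. Nevertheless, it does not give
uniqueness in $L^\infty$. Thus Kruzhkov's question has a negative answer for
\eqref{model}, for a reason that no shock reveals.

The idea of testing \eqref{EI} with a truncation of the potential is taken from
\cite{DOW}; it is also the basis of \cite{CC}. Our Kruzhkov-type entropies are analogous
to those of Temple systems \cite{Te,Da}. The necessity in (iii) uses the
in-approximation theorem of Gromov and M\"uller--\v Sver\'ak \cite{MS}, with laminates
of second order as in \cite{LP}.

The definitions and main theorems are stated in \S2, and the basic identities and
examples are collected in \S3. Removable sets and statement (i) are treated in \S4. The
sufficiency in (ii) and (iii) is proved in \S5, and the necessity in \S6 and \S7. The
Cauchy problem is solved in \S8.

\section{Basic Notions and Main Theorems}
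We write $z=(t,x)$ and $D=(\partial_t,\nabla)$, and $\Div$ is the divergence in $z$.
Primes denote derivatives in $u$, with $(q')_{ij}=\partial_jq_i$. The set
$\Omega\subset\R^{1+n}$ is open and convex. We put
\[
G(u):=(-f(u),u),\qquad F(\tau,p):=\tau+f(p),\qquad
f_k(u):=f(u)-f(k)-f'(k)\cdot(u-k).
\]
All functions $u$ and $\nabla w$ below are assumed to take their values, locally in $z$,
in compact subsets of $\U$.

\begin{definition}[Weak Solutions]
A function $u$ is a weak solution if \eqref{S} holds in $\mathcal D'(\Omega)$.
Equivalently, $G(u)=Dw$ for a locally Lipschitz function $w$, called the
\emph{potential} of $u$.
\end{definition}

\begin{definition}[Viscosity Solutions]
Let $D^-w(z)$ (resp., $D^+w(z)$) be the set of vectors $D\varphi(z)$, where
$\varphi\in C^1$ and $w-\varphi$ has a local minimum (resp., maximum) at $z$. Then $w$
is a viscosity supersolution of \eqref{HJ} if $F\ge0$ on every $D^-w(z)$, a subsolution
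if $F\le0$ on every $D^+w(z)$, and a solution if both hold.
\end{definition}

Recall that $D^\pm w(z)$ are the Fr\'echet super- and subdifferentials, and that they
lie in the closed convex hull of the values of $Dw$ near $z$.

\begin{definition}[Entropy Solutions]
A locally Lipschitz map $Q=(\eta,q):\U\to\R\times\R^n$ is an entropy pair if
\begin{equation}\label{pair}
q'-f'\otimes\eta'\quad\text{is antisymmetric a.e. in }\U .
\end{equation}
The pair is convex if $\eta$ is convex. A weak solution is an entropy solution if
$\Div Q(u)\le0$ in $\mathcal D'(\Omega)$ for every convex entropy pair.
\end{definition}

For smooth pairs, \eqref{pair} says exactly that smooth solutions of \eqref{S} satisfy
$\Div Q(u)=0$.

\begin{definition}[Oleinik's Condition]
Let $u\in BV_{\rm loc}(\Omega)$ be a weak solution. At a jump point with traces $u^\pm$
on the sides $\pm(e\cdot x-st)>0$, the vector $u^+-u^-$ is parallel to $e$. Oleinik's
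condition requires, at $\Hs^n$-a.e. jump point, that $f$ lie above its chord on
$[u^-,u^+]$ if $e\cdot(u^+-u^-)>0$, and below its chord if $e\cdot(u^+-u^-)<0$.
\end{definition}

\begin{definition}[Saddle and Ruled Fluxes]
We call $f$ a \emph{saddle} if every $f''(u)$ has at most one positive and at most one
negative eigenvalue. We call $f$ \emph{ruled} if every $k\in\U$ lies on a hyperplane
$\Pi_k$ such that $f$ is affine on $\Pi_k\cap\U$.
\end{definition}

A ruled flux is a saddle, because $f''(k)$ vanishes on a hyperplane. We say that a
condition \emph{selects the viscosity solution} if the potential of every weak solution
satisfying it, on any $\Omega$, is a viscosity solution.

\begin{theorem}[Classification]\label{main}
Let $n\ge1$ and $f\in C^\infty(\U)$.
\begin{enumerate}
\item[(i)] The condition that $u\in BV_{\rm loc}$ and satisfies Oleinik's condition
selects the viscosity solution if and only if $f$ is a saddle.
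\item[(ii)] If $f$ is ruled, the condition that $u$ is an entropy solution selects the
viscosity solution. If $f$ is real analytic and not ruled, it does not.
\item[(iii)] There is one smooth convex entropy pair whose inequality \eqref{EI} selects
the viscosity solution if and only if $f$ is convex or concave and $\rank f''\le1$ on
$\U$. In that case one may take $\eta=f$ or $\eta=-f$, respectively.
\end{enumerate}
\end{theorem}

For the Cauchy problem, let $u_0=\nabla w_0$ take its values in a compact convex set
$K\subset\U$. A solution with data $u_0$ is a weak solution on $(0,\infty)\times\R^n$,
with values in a compact subset of $\U$, whose potential equals $w_0$ at $t=0$.

\begin{theorem}[Cauchy Problem]\label{cauchy}
Let $n\ge1$ and $f\in C^\infty(\U)$.
\begin{enumerate}
\item[(i)] The gradient of every locally Lipschitz viscosity solution of \eqref{HJ} is
an entropy solution of \eqref{S}. In particular, for all data $u_0$ as above there is a
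global entropy solution with values in $K$.
\item[(ii)] If $f$ is ruled, this entropy solution is unique, and the potentials of two
entropy solutions satisfy
$\|w(t)-\tilde w(t)\|_{L^\infty}\le\|w_0-\tilde w_0\|_{L^\infty}$.
\item[(iii)] If $f$ is real analytic and not ruled, some data have more than one entropy
solution.
\end{enumerate}
\end{theorem}

Theorem \ref{main}(i) rests on the following result, which applies to every Hamiltonian.

\begin{theorem}[Removable Sets]\label{removable}
Let $0\le j\le n$, and suppose that every $f''(u)$ has at most $j$ positive eigenvalues.
If $w$ is locally Lipschitz and $F\ge0$ on $D^-w(z)$ for $\Hs^{n+1-j}$-a.e.
$z\in\Omega$, then $w$ is a viscosity supersolution. The same holds for subsolutions,
with negative eigenvalues and $D^+w$.
\end{theorem}

\begin{remark}
The exceptional set need not be closed. The exponent $n+1-j$ is sharp by Proposition
\ref{cone}. For removable sets of second-order equations, see \cite{HL} and the
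references therein.
\end{remark}

\begin{remark}
The three classes in Theorem \ref{main} are distinct when $n\ge2$. Every function
$f=g(u_1)+\sum_{i\ge2}h_i(u_1)u_i$ is ruled. Near the origin, $u_1u_2+u_1^3+u_2^3$ is a
saddle for which Lax's condition fails, by Proposition \ref{bad}. One entropy suffices
for $f=|u|$ on a half-plane. None of the three conditions suffices for $f=\frac12|u|^2$.
\end{remark}

\begin{remark}
For \eqref{model}, the proof shows that uniqueness already follows from
\[
\partial_t|u_1-k|+\partial_1\big(u_2|u_1-k|\big)+\partial_2\big(k|u_1-k|\big)\le0
\qquad\text{for all }k\in\R .
\]
In $BV_{\rm loc}$, the inequality for $\eta=\frac12|u|^2$ implies Oleinik's condition by
Proposition \ref{shock}, since $f$ is convex or concave on each line. So this entropy
suffices in $BV_{\rm loc}$, whereas no single smooth entropy suffices in $L^\infty$. We
do not know whether some finite family of entropies suffices for \eqref{model}.
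\end{remark}

\begin{remark}
Condition \eqref{pair} reads $dG\cdot dQ=0$, so entropy pairs are the infinitesimal
bendings of the graph of $-f$. The pairs \eqref{kru} below fold the graph along a
ruling. A related link between convex energies and saddle Hamiltonians in the plane was
found by Borodin--Toninelli \cite{BT}.
\end{remark}

\section{Entropy Pairs, Shocks, and Cones}
A subscript $\delta$ denotes convolution in $u$ with a standard even mollifier. By
\eqref{pair}, every entropy pair satisfies
\begin{equation}\label{moll}
\sym\big(q_\delta'-f'\otimes\eta_\delta'\big)=O(\delta)
\qquad\text{locally uniformly in }\U .
\end{equation}
The change $w(t,x)\mapsto-w(t,-x)$ replaces $(f,\eta,q)$ by $(-f,\eta,-q)$ and exchanges
sub- and supersolutions. We use it without comment to pass between positive and negative
eigenvalues.

For $u_0,u_1\in\U$, put $u_s=(1-s)u_0+su_1$ and
\[
m(s):=(1-s)f(u_0)+sf(u_1)-f(u_s),\qquad
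P(u_0,u_1):=\big(G(u_1)-G(u_0)\big)\cdot\big(Q(u_1)-Q(u_0)\big).
\]

\begin{proposition}[Entropy Identities]\label{id}
Let $Q=(\eta,q)$ be a convex entropy pair.
\begin{enumerate}
\item[(i)] Every weak solution $u\in W^{1,1}_{\rm loc}$ satisfies $\Div Q(u)=0$.
\item[(ii)] For $e\in\R^n$, in the sense of distributions,
\begin{equation}\label{q2}
q''(e,e)=\eta''(e,e)\,f'+f''(e,e)\,\eta' .
\end{equation}
If $n=2$, then, with subscripts denoting derivatives,
\begin{equation}\label{wave}
f_{11}\eta_{22}-2f_{12}\eta_{12}+f_{22}\eta_{11}=0 .
\end{equation}
\item[(iii)] Let $\ddot\eta\ge0$ be the second derivative of $s\mapsto\eta(u_s)$, a
measure. Then
\begin{equation}\label{P}
P(u_0,u_1)=\int_0^1m\,d\ddot\eta .
\end{equation}
\item[(iv)] Let $\pi$ be the orthogonal projection onto a subspace $V$. The restriction
of $(\eta,\pi q)$ to $k+V$ is a convex entropy pair for the restriction of $f$.
\end{enumerate}
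\end{proposition}

\begin{proof}
(i) Since $\nabla u$ is symmetric, the chain rule and \eqref{moll} give
$|\Div Q_\delta(u)|\le C\delta|\nabla u|$. Let $\delta\to0$.

(ii) For $E=\sym q'$ we have
$\partial_j\partial_kq_i=\partial_jE_{ik}+\partial_kE_{ij}-\partial_iE_{jk}$. Inserting
$E=\sym(f'\otimes\eta')$ gives
$\partial_j\partial_kq_i=f_i\eta_{jk}+\eta_if_{jk}$, which is \eqref{q2}. The identity
$\partial_1(\partial_2\partial_2q_1)=\partial_2(\partial_1\partial_2q_1)$ then gives
\eqref{wave}.

(iii) With dots denoting derivatives in $s$, \eqref{moll} gives
$(u_1-u_0)\cdot\dot q_\delta=\dot f\,\dot\eta_\delta+O(\delta)$. Thus the quantity $P$
for $Q_\delta$ equals $-\int\dot m\,\dot\eta_\delta\,ds+O(\delta)$. Let $\delta\to0$ and
integrate by parts, using $m(0)=m(1)=0$.

(iv) Restrict \eqref{moll} to $k+V$ and pass to the weak-$*$ limit.
\end{proof}

We write $\av{h}=\int h\,d\nu$ when the probability measure $\nu$ is clear from the
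context.

\begin{proposition}[Averages]\label{face}
Let $Q$ be a convex entropy pair, and let $\nu$ be a probability measure with compact
support in $\U$ and barycenter $\bar u$. If $\av\eta=\eta(\bar u)$ and
$\av f=f(\bar u)$, then $\av q=q(\bar u)$.
\end{proposition}

\begin{proof}
Let $C_\nu$ be the convex hull of the support of $\nu$. Then $\eta$ is affine on
$C_\nu$, and $\bar u$ lies in its relative interior. An affine function that supports
$\eta$ at one relative interior point agrees with $\eta$ on all of $C_\nu$. Hence the
subdifferential of $\eta$, and with it the directional derivative, is the same at all
relative interior points. Writing $\eta_\delta'$ as an average of difference quotients,
we see that it converges at these points to one and the same vector $b$.

Since $\eta''(e,e)\ge0$, \eqref{q2} implies
\[
\big|q_\delta''(e,e)-f''(e,e)\,\eta_\delta'\big|\le C\eta_\delta''(e,e)+C\delta|e|^2 .
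\]
Evaluate this at $\bar u+se$ with $e=v-\bar u$, and integrate against
$(1-s)\,ds\,d\nu(v)$ over $0<s<1$. As $\delta\to0$, Taylor's formula and dominated
convergence yield
\[
\big|\av q-q(\bar u)-(\av f-f(\bar u))\,b\big|\le C\big(\av\eta-\eta(\bar u)\big)=0 .
\qedhere
\]
\end{proof}

\begin{proposition}[Shocks]\label{shock}
For $u_0\ne u_1$, the functions
\[
w^\vee=\max\{G(u_0)\cdot z,\,G(u_1)\cdot z\},\qquad
w^\wedge=\min\{G(u_0)\cdot z,\,G(u_1)\cdot z\}
\]
are potentials of weak solutions. The first is a viscosity solution if and only if
$m\le0$, and satisfies \eqref{EI} if and only if $P(u_0,u_1)\le0$. The same holds for
the second with both signs reversed.
\end{proposition}

\begin{proof}
On the interface, $D^+w^\vee=\emptyset$ and $D^-w^\vee=[G(u_0),G(u_1)]$, and $F=-m$ on
this segment. The measure $\Div Q(\nabla w^\vee)$ equals
$P(u_0,u_1)/|G(u_1)-G(u_0)|$ times $\Hs^n$ on the interface. The case of $w^\wedge$ is
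symmetric.
\end{proof}

\begin{proposition}[Cones]\label{cone}
Suppose that $f''(k)$ is positive definite on a subspace $V$ of dimension $j\ge1$. Then
there is a weak solution on $\R^{1+n}$ whose potential is smooth outside a plane of
dimension $n+1-j$ and violates the supersolution inequality at every point of that
plane. If $j\ge2$, this solution is in $W^{1,1}_{\rm loc}$, so it has no jumps and
conserves every convex entropy.
\end{proposition}

\begin{proof}
For small $c>0$, the set of $p\in V$ near $0$ with $f_k(k+p)\le c$ is a convex
neighborhood of $0$ in $V$ with smooth, positively curved boundary. Let $h\ge0$ be its
support function on $\R^n$, and put
\[
w=k\cdot x-(f(k)+c)\,t+h\big(x-f'(k)t\big).
\]
Outside $V^\perp$, $h$ is smooth and $f_k(k+\nabla h)=c$, so \eqref{HJ} holds. Where
$x-f'(k)t\in V^\perp$, the vector $(-f(k)-c,k)$ belongs to $D^-w$, and $F=-c$ at this
vector. Finally, $|\nabla^2h|\le C/\operatorname{dist}(x,V^\perp)$, which is locally
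integrable for $j\ge2$. Proposition \ref{id}(i) then applies.
\end{proof}

\section{Proofs of Theorem \ref{removable} and Theorem \ref{main}(i)}
\subsection{Removable sets}
Let $E$ be the set of points $z$ where $F<0$ somewhere on $D^-w(z)$. We assume that
$\Hs^{n+1-j}(E)=0$ and $E\neq\emptyset$, and reach a contradiction in three steps.

\smallskip
1. Take $\xi_1\in D^-w(z_1)$ with $F(\xi_1)<0$, and a closed ball $B\subset\Omega$
centered at $z_1$. The closure $\Gamma$ of $\{(z,\xi):z\in B,\ \xi\in D^-w(z)\}$ is
compact. Choose $\gamma>0$ with $\gamma|\xi|^2<|F(\xi_1)|$ on $\Gamma$, and set
$F_\gamma=F-\gamma|\xi|^2$. Let $(z_*,\xi_*)$ minimize
\begin{equation}\label{pen}
F_\gamma(\xi)+M|z-z_1|^2
\end{equation}
over $\Gamma$, with $M$ so large that $z_*$ is interior to $B$. Comparison with
$(z_1,\xi_1)$ shows that $F(\xi_*)<0$.

By hypothesis, $F''(\xi_*)\le0$ on some subspace $V\subset\R^{1+n}$ of dimension
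$n+1-j$. Fix $r>0$ such that, throughout $\overline B_{3r}(\xi_*)$, we have $F<0$ and
$F_\gamma''\le-\gamma I$ on $V$. Let $\pi$ be the orthogonal projection onto $V$. Then
$\pi(E)$ is a Lebesgue null subset of $V$.

\smallskip
2. Let $\varepsilon\in(0,r)$ be small. Choose $z_0$ and $\xi_0\in D^-w(z_0)$ within
distance $\varepsilon$ of $z_*$ and $\xi_*$. There are $\varphi\in C^1$ and a closed
ball $B'\subset B$, centered at $z_0$ and of radius at most $\varepsilon$, with the
following properties: $v:=w-\varphi$ vanishes at $z_0$ and is positive elsewhere in
$B'$, and $|D\varphi-\xi_0|\le\varepsilon$ in $B'$. Define
\[
g(y):=\min_{z\in B'}\big\{v(z)+r|y-\pi z|\big\}\qquad\text{for }y\in V .
\]
Then $g$ is $r$-Lipschitz and $g\ge0=g(\pi z_0)$. For $y$ near $\pi z_0$ we have
$g(y)<\min_{\partial B'}v$, so every minimizer $z$ is interior to $B'$.

Take such a point $y\notin\pi(E)$ at which $g$ is differentiable. Let $p=Dg(y)\in V$,
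and let $z$ be a minimizer. For $z'\in B'$,
\[
v(z')\ge g\big(y+\pi(z'-z)\big)-r|y-\pi z| ,
\]
with equality at $z'=z$. Hence $\xi:=p+D\varphi(z)\in D^-w(z)$. Since $|p|\le r$ and
$|\xi-\xi_*-p|\le2\varepsilon$, we have $F(\xi)<0$. So $z\in E$, and therefore
$\pi z\ne y$. The function $v(z)+r|\cdot-\pi z|$ touches $g$ from above at $y$ and is
differentiable there. This forces $|p|=r$.

\smallskip
3. Since $|z-z_*|\le2\varepsilon$, the minimality in \eqref{pen} and the concavity of
$F_\gamma$ along $V$ give
\[
F_\gamma(\xi_*)-C\varepsilon\le F_\gamma(\xi_*+p)
\le F_\gamma(\xi_*)+F_\gamma'(\xi_*)\cdot p-\tfrac12\gamma r^2 ,
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$ it follows that
$F_\gamma'(\xi_*)\cdot Dg\ge\frac14\gamma r^2$ a.e. near $\pi z_0$. This is impossible,
because the Lipschitz function $g$ has a minimum at $\pi z_0$. Theorem \ref{removable}
is proved.

\subsection{Oleinik's condition}
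Let $f$ be a saddle, and let $u\in BV_{\rm loc}$ satisfy Oleinik's condition. By the
Federer--Vol$'$pert theorem \cite[Theorem 3.78]{AFP}, $\Hs^n$-a.e. point $z$ is a point
of approximate continuity or an approximate jump point of $u$. The rescalings
$(w(z+r\,\cdot)-w(z))/r$ are uniformly Lipschitz, and at such a point their gradients
converge in $L^1_{\rm loc}$. So they converge locally uniformly, and their limit has the
same sets $D^\pm$ at the origin as $w$ has at $z$.

At a point of approximate continuity, the limit is a linear solution. At a jump point,
it is $w^\vee$ or $w^\wedge$, and Oleinik's condition is the sign condition on $m$ in
Proposition \ref{shock}. Thus both viscosity inequalities hold $\Hs^n$-a.e. By Theorem
\ref{removable} with $j=1$, they hold everywhere.

If $f$ is not a saddle, Proposition \ref{cone} with $j=2$ gives a $BV_{\rm loc}$ solution
without jumps whose potential is not a viscosity solution. This proves Theorem
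\ref{main}(i).

\section{Sufficiency in Theorem \ref{main}(ii)--(iii)}
Suppose that $f$ is ruled. For $k\in\U$, let $e$ be a unit normal of $\Pi_k$, and define
$Q^k=(\eta^k,q^k)$ by
\begin{equation}\label{kru}
\eta^k(u):=|e\cdot(u-k)|,\qquad
q^k(u):=\eta^k(u)f'(k)+\sgn\big(e\cdot(u-k)\big)f_k(u)\,e .
\end{equation}
Since $f_k=0$ on $\Pi_k$, the flux $q^k$ is locally Lipschitz. Off $\Pi_k$,
\[
(q^k)'-f'\otimes(\eta^k)'=\sgn\big(e\cdot(u-k)\big)\big(e\otimes f_k'-f_k'\otimes e\big).
\]
So $Q^k$ is a convex entropy pair. For $n=1$ it is Kruzhkov's pair. Moreover,
$P(k,u)=0$ for all $u$ by \eqref{P}, because $\eta^k$ is affine on $[k,u]$.

Suppose next that $\rank f''\le1$. Then $df_i\wedge df_j=0$ for the partial derivatives
$f_i$, so there is an antisymmetric matrix field $A$ with $dA_{ij}=f_i\,df_j-f_j\,df_i$.
The expression $\partial_k(f_if_j+A_{ij})=2f_if_{jk}$ is symmetric in $j$ and $k$. Hence
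$f'\otimes f'+A=q'$ for some smooth $q$, and $(f,q)$ is an entropy pair.

The sufficiency statements therefore follow from the next proposition. As in
\cite{DOW,CC}, it allows a measure on the right-hand side of \eqref{EI}.

\begin{proposition}\label{suff}
Let $u$ be a weak solution, and let $\mu\ge0$ be a Radon measure such that
\begin{equation}\label{dens}
\liminf_{r\downarrow0}r^{-n}\mu(B_r(z))=0
\end{equation}
for $\Hs^n$-a.e. $z\in\Omega$. Then the potential $w$ is a viscosity solution in each of
the following cases:
\begin{enumerate}
\item[(a)] $f$ is ruled, and $\Div Q^k(u)\le\mu$ for every $k\in\U$.
\item[(b)] $f$ is convex with $\rank f''\le1$, and $\Div Q(u)\le\mu$ for one convex
entropy pair such that $f$ is affine on every segment on which $\eta$ is affine.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $f$ is a saddle. By Theorem \ref{removable}, it suffices to check the
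viscosity inequalities at a point where \eqref{dens} holds. We take this point to be
$0$, with $w(0)=0$.

\smallskip
1. Let $\xi=(\tau,k)\in D^-w(0)$. In case (a), take $Q=Q^k$. In case (b), subtract from
$Q$ a constant and a pair $(b\cdot u,f(u)b)$, so that $Q(k)=0$ and $\eta\ge0$. This does
not change $\Div Q(u)$. In both cases $P(k,\cdot)\ge0$ by \eqref{P}, and $f$ is affine
on the convex set $\{\eta=0\}$.

\smallskip
2. Let $\varepsilon\in(0,1)$. For small $r$ we have $w\ge\xi\cdot z-\varepsilon|z|$ on
$\overline B_r$. Define
\[
\psi:=\big(\varepsilon r-2\varepsilon|z|+\xi\cdot z-w\big)_+\quad\text{in }B_r,
\qquad\psi:=0\quad\text{outside }B_r .
\]
Then $\psi$ is Lipschitz, $0\le\psi\le\varepsilon r$, and $E:=\{\psi>0\}$ contains a
ball of radius $c\varepsilon r$. Almost everywhere on $E$,
$D\psi=\xi-G(u)+O(\varepsilon)$. We use the two relations
\[
\int D\psi\,dz=0,\qquad
-\int Q(u)\cdot D\psi\,dz\le\int\psi\,d\mu\le\varepsilon r\,\mu(B_r).
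\]
For the distribution of the values of $u$ on $E$, they give
\[
\av G=\xi+O(\varepsilon),\qquad
\av{(G-\xi)\cdot Q}\le C\varepsilon+C\varepsilon^{-n}r^{-n}\mu(B_r).
\]
By \eqref{dens}, we can choose $r=r(\varepsilon)$ so that the last term is at most
$\varepsilon$. Letting $\varepsilon\to0$ along a sequence, we obtain a compactly
supported probability measure $\nu$ on $\U$ with
\begin{equation}\label{nu}
\av G=\xi,\qquad\av{(G-\xi)\cdot Q}\le0 .
\end{equation}

\smallskip
3. Since $\xi=G(k)+(F(\xi),0)$ and $Q(k)=0$,
\begin{equation}\label{split}
(G(u)-\xi)\cdot Q(u)=P(k,u)-F(\xi)\,\eta(u).
\end{equation}
If $F(\xi)<0$, then \eqref{nu} and \eqref{split} force $\av\eta=0$. So $f$ is affine on
a convex set that carries $\nu$. Hence $F(\xi)=f(\av u)-\av f=0$, a contradiction.

\smallskip
4. Now let $\xi\in D^+w(0)$. Repeat Step 2 with $w-\xi\cdot z$ in place of
$\xi\cdot z-w$. This gives \eqref{nu} with the inequality reversed. In case (b),
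$F(\xi)=f(\av u)-\av f\le0$ by Jensen's inequality. In case (a), $P(k,\cdot)=0$, so
$F(\xi)>0$ would again force $\av\eta=0$, and then $F(\xi)=0$.
\end{proof}

For $n=1$ and smooth $f$, case (b) contains the $L^\infty_{\rm loc}$ theorem of
\cite{CC}.

\section{Necessity in Theorem \ref{main}(ii)}
\subsection{A shock that no convex entropy detects}

\begin{proposition}\label{bad}
Let $n=2$. Suppose that $f''(k)$ is indefinite, and that $f'''(k)(X,X,X)\ne0$ for each
of its two null directions $X$. Then there are $u_0,u_1$ near $k$ such that $m$ changes
sign, and yet either $P(u_0,u_1)\ge0$ for all convex entropy pairs or $P(u_0,u_1)\le0$
for all of them.
\end{proposition}

\begin{proof}
We may take $k=0$.

\smallskip
1. Choose coordinates $u=u(\alpha,\beta)$ near $0$, with $u(0,0)=0$, such that
$u_\alpha$ and $u_\beta$ are null vectors of $f''$. Define smooth coefficients by
\[
u_{\alpha\alpha}=a_3u_\alpha-b\,u_\beta,\qquad
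u_{\beta\beta}=-c\,u_\alpha+a_4u_\beta,\qquad
u_{\alpha\beta}=a_1u_\alpha+a_2u_\beta .
\]
Differentiating $f''(u_\alpha,u_\alpha)=0$ in $\alpha$ gives
$f'''(u_\alpha,u_\alpha,u_\alpha)=2b\,f''(u_\alpha,u_\beta)$. So $b\ne0$ near $0$, and
likewise $c\ne0$. After reversing $\beta$ or $\alpha$ if necessary, $b>0$ and $c>0$.

Let $\eta$ be a convex entropy. Equation \eqref{wave} says that
$\eta''(u_\alpha,u_\beta)=0$. Differentiate this relation and use the symmetry of
$\eta'''$. For the nonnegative distributions $L=\eta''(u_\alpha,u_\alpha)$ and
$N=\eta''(u_\beta,u_\beta)$ we obtain
\[
L_\beta=a_1L+bN,\qquad N_\alpha=a_2N+cL .
\]
Multiply $L$ and $N$ by positive smooth integrating factors. On a small coordinate
square, the resulting nonnegative distributions satisfy
\begin{equation}\label{mono}
\tilde L_\beta\ge0,\qquad\tilde N_\alpha\ge c_0\tilde L ,
\end{equation}
with $c_0>0$ independent of $\eta$.

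\smallskip
2. Let $X=u_\alpha(0,0)$, and let $(\alpha(s),\beta(s))$ be the coordinates of $sX$.
Then $\dot\alpha(0)=1$, $\dot\beta(0)=0$, and $\ddot\beta(0)=b>0$. Fix a small $\ell>0$,
and put
\[
J=[-0.6\ell,-0.4\ell],\qquad J'=[0.3\ell,0.9\ell],\qquad J''=[0.7\ell,0.9\ell].
\]
On $[-\ell,\ell]$ we have $\dot\alpha>0$, and on $J\cup J'$ we have $\dot\beta\ne0$.
Also, $\beta(J)$ lies in the interior of $\beta(J')$, and $\min\beta(J'')>\max\beta(J)$.
We claim that the measure $\ddot\eta=\frac{d^2}{ds^2}\eta(sX)$ satisfies
\begin{equation}\label{harnack}
\ddot\eta(\operatorname{int}J)\le C\,\ddot\eta(J'),
\end{equation}
where $C$ depends on $\ell$ but not on $\eta$.

Suppose first that $\tilde L$ and $\tilde N$ are smooth. Each level of $\beta$ that the
line meets in $J$ is met again in $J'$, at a larger value of $\alpha$. Since
$\tilde N_\alpha\ge0$, it follows that $\int_J\tilde N\,ds\le C\int_{J'}\tilde N\,ds$.
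Next, for $s'\in J''$, the two inequalities \eqref{mono} give
\[
\tilde N(\alpha(s'),\beta(s'))\ge c_0\int_{\alpha(J)}\tilde L(\alpha,\beta(s'))\,d\alpha
\ge c_0\int_J\tilde L(\alpha(s),\beta(s))\,\dot\alpha(s)\,ds .
\]
Integrating over $s'\in J''$ and adding, we find
\begin{equation}\label{lines}
\int_J(\tilde L+\tilde N)\,ds\le C\int_{J'}\tilde N\,ds .
\end{equation}
The same estimate holds, with a uniform constant, on all nearby parallel lines.

In general, mollify $\tilde L$ and $\tilde N$ in $(\alpha,\beta)$, which preserves
\eqref{mono}. Average \eqref{lines} over the parallel lines in a thin strip, and remove
the mollification. Near the segments $J$ and $J'$, the measure
$\eta''(X,X)=L\dot\alpha^2+N\dot\beta^2$ is comparable to $\tilde L+\tilde N$. As the
strip shrinks, its averages converge weakly to $\ddot\eta$, because $\eta$ is
continuous. This proves \eqref{harnack}.

\smallskip
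3. Let $\phi(s)=f(sX)$ and $\lambda=\frac16\phi'''(0)\ne0$. Since $\phi''(0)=0$, the
slope $g(s)=(\phi(\ell)-\phi(s))/(\ell-s)$ satisfies
\[
g'(s)=\lambda(\ell+2s)+O(\ell^2),\qquad g''(s)=2\lambda+O(\ell)
\qquad\text{on }[-\ell,\ell].
\]
For small $\ell$, the function $\lambda g$ is therefore strictly convex, with its
minimum at a point $s_0\in\operatorname{int}J$.

Take $u_0=s_1X$ and $u_1=\ell X$ with $s_1<s_0$. In the parameter $s\in[s_1,\ell]$,
\[
m(s)=(\ell-s)\big(g(s)-g(s_1)\big).
\]
Thus $\lambda m$ is negative on an interval $(s_1,s_2)$ and nonnegative elsewhere. As
$s_1\uparrow s_0$, this interval shrinks to $s_0$ and $\min(\lambda m)\to0$, while
$\lambda m\ge c_1>0$ on $J'$. By \eqref{harnack},
\[
\lambda\int m\,d\ddot\eta\ge\big(c_1-C|\min(\lambda m)|\big)\,\ddot\eta(J')\ge0
\]
for all convex entropies, once $s_1$ is close to $s_0$. Formula \eqref{P} finishes the
proof.
\end{proof}

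By Proposition \ref{shock}, one of the two shocks joining these states is an entropy
solution, and neither has a viscosity solution as its potential.

\subsection{Straightness of the null directions}
Assume now that Lax's condition selects the viscosity solution, with $n$ arbitrary. By
Proposition \ref{cone}, $f$ is a saddle.

\smallskip
1. We work in the dense open set where $\rank f''$ is locally constant. Where the rank
is zero, $f$ is locally affine. Elsewhere we can write locally
\[
f''(X,X)=A(X)B(X)
\]
with smooth nonvanishing covector fields $A$ and $B$. They are independent if the rank
is two, and $B=\pm A$ if it is one. We show that, near each point of a dense open set,
and after exchanging $A$ and $B$ if necessary,
\begin{equation}\label{straight}
(\partial_XA)(X)=0\qquad\text{whenever }A(X)=0 .
\end{equation}

If the rank is one and $A(X)=0$, the symmetry of $f'''$ gives
$(\partial_XA)(X)A(Y)=2(\partial_YA)(X)A(X)=0$ for all $Y$. This is \eqref{straight}.

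Let the rank be two. Suppose that, at some point, the cubic form $f'''$ vanishes
identically on neither $\ker A$ nor $\ker B$. Choose $X\in\ker A\setminus\ker B$ and
$Y\in\ker B\setminus\ker A$ at which it is nonzero. By Proposition \ref{id}(iv),
Proposition \ref{bad} applies in the plane through this point spanned by $X$ and $Y$.
The resulting shock contradicts our assumption. So $f'''$ vanishes on $\ker A$ or on
$\ker B$ at every point. Both alternatives are closed conditions, so one of them holds
throughout a neighborhood of each point of a dense open set. For $X\in\ker A$ we have
$f'''(X,X,X)=(\partial_XA)(X)B(X)$, and $B$ does not vanish identically on $\ker A$.
This yields \eqref{straight}.

\smallskip
2. By \eqref{straight}, $|(\partial_XA)(X)|\le C|A(X)|$ locally for all unit vectors
$X$. Hence $h(s)=A_{k+sX}(X)$ satisfies $|h'|\le C|h|$. If $X\in\ker A_k$, then $h$
vanishes for small $s$, and so does $f''(k+sX)(X,X)$. Thus $f_k=0$ near $k$ on the
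hyperplane $k+\ker A_k$.

If $f$ is analytic, then $f_k=0$ on the whole intersection of this hyperplane with the
convex set $\U$. The points $k$ that have such a hyperplane form a dense set. By
compactness of the unit normals, this set is also closed in $\U$. Therefore $f$ is
ruled, and Theorem \ref{main}(ii) is proved.

\begin{remark}
Analyticity was used only in the last paragraph. For smooth $f$, the argument shows that
Lax's condition can select the viscosity solution only if $f$ is locally ruled on a
dense open set.
\end{remark}

\section{Necessity in Theorem \ref{main}(iii)}
\subsection{Indefinite Hessians}

\begin{proposition}\label{wild}
Suppose that $f''$ is indefinite at some point, and let $Q$ be a smooth convex entropy
pair. Then there is a weak solution on $\R^{1+n}$ with $\Div Q(u)=0$ whose potential is
not a viscosity solution in any half-space $\{t>t_0\}$.
\end{proposition}

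We use the following result \cite[Theorem 3.2]{MS}. Let $\mathcal K$ be a compact set of
matrices, and let $U_j$ be uniformly bounded open sets of matrices. Assume that each
$U_j$ lies in the rank-one convex hull of $U_{j+1}$, and that
$\sup_{X\in U_j}\operatorname{dist}(X,\mathcal K)\to0$. Then, for each $X\in U_1$, there
is a Lipschitz map on the unit cube that equals $Xz$ on the boundary and has gradient in
$\mathcal K$ a.e.

\begin{proof}[Proof of Proposition \ref{wild}]
There are five steps.

\smallskip
1. \emph{Reduction.} By Proposition \ref{id}(iv), and by considering solutions that
depend on two space variables, we may assume that $n=2$ and that $f''$ is indefinite
near a point $k_0$. If $\eta''=0$ near $k_0$, then $P=0$ for nearby states, and a small
inadmissible shock is the required solution. Otherwise we move $k_0$ so that
$\eta''(k_0)\ne0$. By \eqref{wave}, after a linear change of variables and a scaling of
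$Q$, we have for $p=(a,b)$
\[
f''(k_0)(p,p)=2ab,\qquad\eta''(k_0)(p,p)=a^2+\kappa b^2,\qquad\kappa\ge0 .
\]
Put $Z(u)=(G(u);Q(u))\in\R^6$. For $W=(g;h)\in\R^3\times\R^3$, let
$\mathcal N(W)=g\cdot h$. We say that $W$ \emph{splits} into $W_1$ and $W_2$ if
$W\in[W_1,W_2]$ and $\mathcal N(W_1-W_2)=0$.

\smallskip
2. \emph{Rescaling.} For $k$ near $k_0$, let $A_k=q'(k)-f'(k)\otimes\eta'(k)$, an
antisymmetric matrix. Write $W-Z(k)=(\tau,p;e,r)$ with $p,r\in\R^2$, and put
$\hat\tau=\tau+f'(k)\cdot p$. For $\lambda>0$, define an invertible affine map by
\[
S_{k,\lambda}W:=\Big(\frac{\hat\tau}{\lambda^2},\ \frac p\lambda;\
\frac{e-\eta'(k)\cdot p}{\lambda^2},\
\frac{r-e f'(k)+\hat\tau\,\eta'(k)-A_kp}{\lambda^3}\Big).
\]
A direct computation gives
$\mathcal N(S_{k,\lambda}W-S_{k,\lambda}W')=\lambda^{-4}\mathcal N(W-W')$. So
$S_{k,\lambda}$ preserves splittings. Its inverse sends bounded sets into
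$O(\lambda)$-neighborhoods of $Z(k)$.

For $W=Z(u)$, the last numerator vanishes at $u=k$ together with its first derivative.
By \eqref{q2}, its second derivative is
$(f'-f'(k))\otimes\eta''+(\eta'-\eta'(k))\otimes f''$. Taylor's formula now shows that,
as $(k,\lambda)\to(k_0,0)$, uniformly for $|p|\le2$,
\begin{equation}\label{lim}
S_{k,\lambda}Z(k+\lambda p)\to Z_*(p):=\Big(-ab,\,a,\,b;\ \frac{a^2+\kappa b^2}2,\
\frac{a^2b}2+\frac{\kappa b^3}6,\ \frac{a^3}6+\frac{\kappa ab^2}2\Big).
\end{equation}
For two points whose difference is $(\Delta a,\Delta b)$, formula \eqref{P} gives
\begin{equation}\label{N}
\mathcal N\big(Z_*(p)-Z_*(p')\big)
=\tfrac16\,\Delta a\,\Delta b\,\big((\Delta a)^2+\kappa(\Delta b)^2\big).
\end{equation}

\smallskip
3. \emph{A stable laminate.} Let $W_*=(0,0,0;\frac{1+\kappa}2,0,0)$, the average of the
four points $Z_*(\pm1,\pm1)$. We claim that there is $\varepsilon>0$ with the following
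property. If $Y:\overline B_2\to\R^6$ is continuous and $\sup|Y-Z_*|<\varepsilon$, then
each $W\in B_\varepsilon(W_*)$ splits into two points, each of which splits into two
points of $Y(B_2)$.

Take nine parameters $c,d^\pm,a_1^\pm,a_2^\pm,\theta^\pm$ near the base values
$0,0,1,-1,\frac12$. Set
\[
Y_1^\pm=Y(a_1^\pm,\,c\pm1+d^\pm),\qquad Y_2^\pm=Y(a_2^\pm,\,c\pm1-d^\pm),\qquad
W^\pm=\theta^\pm Y_1^\pm+(1-\theta^\pm)Y_2^\pm ,
\]
and define a map into $\R^9$ by
\[
\Phi_Y=\Big(\tfrac12(W^++W^-),\ \mathcal N(W^+-W^-),\
\mathcal N(Y_1^+-Y_2^+),\ \mathcal N(Y_1^--Y_2^-)\Big).
\]
At the base values, $\Phi_{Z_*}=(W_*,0,0,0)$. We check that its derivative there is
invertible.

By \eqref{N}, the differentials of the last two components are $\frac83\,dd^+$ and
$\frac83\,dd^-$. So we may put $d^\pm=0$ and consider the first seven components. The
moments
\[
m_l^\pm=\theta^\pm(a_1^\pm)^l+(1-\theta^\pm)(a_2^\pm)^l,\qquad l=1,2,3,
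\]
can replace $(a_1^\pm,a_2^\pm,\theta^\pm)$ as coordinates, since the Jacobian
determinant equals $4$ at the base values. In these coordinates the system is
triangular:
\begin{itemize}
\item the third component is $c$;
\item the first and second components then determine $m_1^\pm$;
\item the fourth and fifth then determine $m_2^\pm$;
\item the sixth determines $m_3^++m_3^-$, and the seventh determines $m_3^+-m_3^-$.
\end{itemize}
Hence $\Phi_{Z_*}$ is a local diffeomorphism. If $Y$ is uniformly close to $Z_*$, then
$\Phi_Y$ is uniformly close to $\Phi_{Z_*}$. By Brouwer's theorem, its image contains a
fixed neighborhood of $(W_*,0,0,0)$. This proves the claim.

\smallskip
4. \emph{Iteration.} Choose $\rho>0$ and $\lambda_1\le\rho/8$ such that the error in
\eqref{lim} is less than $\varepsilon/2$ for $|k-k_0|\le\rho$ and
$\lambda\le\lambda_1$. Put $\rho_1=\rho/4$ and $\rho_{j+1}=\rho_j+2\lambda_j$. Given
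$\lambda_j$, choose $\lambda_{j+1}\le\lambda_j/2$ so small that, for $|k-k_0|\le\rho_j$,
the map
\[
Y(p)=S_{k,\lambda_j}\,S^{-1}_{k+\lambda_jp,\,\lambda_{j+1}}W_*
\]
is within $\varepsilon/2$ of $S_{k,\lambda_j}Z(k+\lambda_jp)$ on $\overline B_2$. Note
that $\rho_j\le3\rho/4$ for all $j$. Define the open sets
\[
O_j:=\bigcup_{|k-k_0|<\rho_j}S_{k,\lambda_j}^{-1}B_\varepsilon(W_*).
\]
They lie within $C\lambda_j$ of $Z(\overline B_\rho(k_0))$. By Step 3, every point of
$O_j$ can be split twice into points of $O_{j+1}$, along segments of length at most
$C\lambda_j$.

\smallskip
5. \emph{Passage to gradients.} Let $T:\R^{4\times3}\to\R^6$ be the linear surjection
that sends the gradient of $(w,\Psi):\R^3\to\R\times\R^3$ to
$(Dw;\operatorname{curl}\Psi)$. If $g\cdot h=0$, choose a unit vector $\omega\perp h$
such that $g$ is a multiple of $\omega$. The matrix
$(g\cdot\omega,\,h\times\omega)\otimes\omega$ has rank at most one and norm $|(g;h)|$,
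and $T$ maps it to $(g;h)$. So every splitting lifts to a rank-one segment of the same
length.

Put $U_j=\{X:TX\in O_j,\ |X|<R_j\}$, where $R_1$ is large and $R_{j+1}=R_j+C\lambda_j$
with $C$ large. These sets satisfy the hypotheses of the theorem quoted above, with
\[
\mathcal K=\big\{X:\ TX\in Z(\overline B_\rho(k_0)),\ |X|\le\sup\nolimits_jR_j\big\}.
\]
Since $U_1$ is open, we can pick $X\in U_1$ such that $TX=(\xi;h)$ with $F(\xi)\ne0$.
Extend the resulting map $(w,\Psi)$ to $\R^3$ so that $(w,\Psi)-Xz$ is periodic. Then
$u=\nabla w$ satisfies $Dw=G(u)$ and $Q(u)=\operatorname{curl}\Psi$ a.e. So $u$ is a
weak solution with $\Div Q(u)=0$.

The periodic function $w-\xi\cdot z$ attains both its maximum and its minimum in every
half-space $\{t>t_0\}$. If $w$ were a viscosity solution there, we would get
$F(\xi)=0$, contrary to the choice of $\xi$.
\end{proof}

\subsection{The remaining cases}
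Suppose that one smooth convex pair selects the viscosity solution. By Propositions
\ref{cone} and \ref{wild}, $\rank f''\le1$ everywhere. Assume that $f$ is neither convex
nor concave. Then $f''$ is nonzero and nonnegative at some $k_1$, and nonzero and
nonpositive at some $k_2$. After a small perturbation of these points, $e=k_2-k_1$
satisfies $f''(k_1)(e,e)>0>f''(k_2)(e,e)$.

On the line through $k_1$ and $k_2$, start with a short segment around $k_1$. Enlarge it
until it also contains a short segment around $k_2$, and then shrink it to the latter.
Along this path of segments, $m$ is never identically zero. We have $m\ge0$ at the start
and $m\le0$ at the end, and both conditions are closed. Hence $m$ changes sign for some
segment of the path. By Proposition \ref{shock}, one of the two corresponding shocks
satisfies the given entropy inequality, while neither potential is a viscosity solution.
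This contradiction proves Theorem \ref{main}(iii).

\begin{remark}
Along this path, consider the last segment up to which $m\ge0$. There $P>0$ for every
strictly convex entropy, and for finitely many entropies this persists on nearby
segments. So no finite family of strictly convex entropies suffices if $f$ is neither
convex nor concave on some line. These are nonclassical shocks in the sense of
\cite{LeF}. In particular, for $n=1$ the number of entropies needed is not a finite
function of the number of inflection points, a possibility raised in \cite{CC}.
\end{remark}

\section{Proof of Theorem \ref{cauchy}}
We use the following standard facts \cite{CL,Li}. For Lipschitz data, \eqref{HJ} has a
unique Lipschitz viscosity solution. It obeys the comparison principle, has a finite
speed of propagation, and is the locally uniform limit of the solutions of
\begin{equation}\label{visc}
w^\varepsilon_t+f(\nabla w^\varepsilon)=\varepsilon\Delta w^\varepsilon
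\end{equation}
with the same data. Let $h_K$ be the support function of $K$. The inclusion
$\nabla w\in K$ is equivalent to $w(x+y)\le w(x)+h_K(y)$ for all $x,y$. By comparison,
it is preserved by \eqref{HJ} and \eqref{visc}, so $f$ may be modified away from $K$.

The gradients $\nabla w^\varepsilon$ are not known in advance to converge strongly. We
avoid this difficulty by restarting \eqref{visc} at almost every time.

\smallskip
1. Statement (i) is local. On a small ball, $w(t_0,\cdot)$ has its gradient in a compact
convex set $K\subset\U$. It extends to $\R^n$ with the same property by
$\inf_y\{w(t_0,y)+h_K(x-y)\}$, where $y$ ranges over the ball. By the finite speed of
propagation, we may therefore assume that $w$ is a solution on $[0,\infty)\times\R^n$
with $u=\nabla w\in K$.

Fix a convex entropy pair and $t_0\ge0$. Let $w^\varepsilon$ solve \eqref{visc} for
$t>t_0$ with data $w(t_0,\cdot)$. Then $u^\varepsilon=\nabla w^\varepsilon$ is smooth
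for $t>t_0$ and tends to $u(t_0)$ in $L^1_{\rm loc}$ as $t\downarrow t_0$. By
\eqref{moll},
\[
\Div Q_\delta(u^\varepsilon)\le\varepsilon\Delta\eta_\delta(u^\varepsilon)
+C\delta|\nabla u^\varepsilon| .
\]
Letting $\delta\to0$, we obtain for every nonnegative $\zeta\in C_c^\infty(\R^n)$
\begin{equation}\label{ve}
\int\eta(u^\varepsilon(t))\,\zeta\,dx\le\int\eta(u(t_0))\,\zeta\,dx
+\int_{t_0}^t\!\int\big(q(u^\varepsilon)\cdot\nabla\zeta
+\varepsilon\,\eta(u^\varepsilon)\Delta\zeta\big)\,dx\,ds .
\end{equation}
Put $M(t)=\int\eta(u(t))\,\zeta\,dx$. Since $u^\varepsilon(t)\rightharpoonup u(t)$ and
$\eta$ is convex,
\begin{equation}\label{M}
M(t_0+h)-M(t_0)\le\liminf_{\varepsilon\to0}
\int_{t_0}^{t_0+h}\!\int q(u^\varepsilon)\cdot\nabla\zeta\,dx\,dt\le Ch .
\end{equation}
Thus $M(t)-Ct$ is nonincreasing. In particular, the distributional derivative of $M$ is
bounded above by its almost everywhere derivative.

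\smallskip
2. For a.e. $t_0$, $M$ is differentiable at $t_0$, and $w$ is differentiable and solves
\eqref{HJ} at $(t_0,x)$ for a.e. $x$. Fix such a $t_0$, and let $h_j\downarrow0$. Choose
$\varepsilon_j\to0$ so that the first inequality in \eqref{M} holds for
$(h_j,\varepsilon_j)$ up to an error $o(h_j)$, and so that $w^{\varepsilon_j}-w=o(h_j)$
locally uniformly. Along a subsequence, the parametrized measures
\[
\nu^j_x=\frac1{h_j}\int_{t_0}^{t_0+h_j}\delta_{u^{\varepsilon_j}(t,x)}\,dt
\]
converge weakly-$*$ to a family $\nu_x$ of probability measures on $K$. For a.e. $x$,
the averages with respect to $\nu_x$ satisfy
\[
\av u=u(t_0,x),\qquad\av f=-w_t(t_0,x)=f(u(t_0,x)),\qquad\av\eta\le\eta(u(t_0,x)).
\]
The first relation follows from the uniform convergence of the potentials. The second
follows by averaging \eqref{visc} over $(t_0,t_0+h_j)$. The third follows by averaging
\eqref{ve} over the same interval, for arbitrary test functions.

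By Jensen's inequality, the third relation is an equality. Proposition \ref{face} then
gives $\av q=q(u(t_0,x))$. Dividing \eqref{M} by $h_j$ and passing to the limit, we
conclude that
\[
M'(t_0)\le\int q(u(t_0))\cdot\nabla\zeta\,dx\qquad\text{for a.e. }t_0 .
\]
By Step 1, this is \eqref{EI} for all nonnegative test functions of product form.
Approximation by nonnegative combinations of products gives \eqref{EI} in general. This
proves (i).

\smallskip
3. If $f$ is ruled, the potential of every entropy solution is a viscosity solution by
Theorem \ref{main}(ii). So (ii) follows from the comparison principle.

If $f$ is analytic and not ruled, \S6 provides a cone or a shock that is an entropy
solution on $\R^{1+n}$ and whose potential is not a viscosity solution for $t>0$. The
solution given by (i) with the same initial data is a different one. This proves (iii).
\qed

\begin{remark}
In the same way, the examples of \S7 show that, outside the class in Theorem
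\ref{main}(iii), no single smooth convex entropy gives uniqueness for the Cauchy
problem. For the periodic solution of Proposition \ref{wild}, take as initial time a
Lebesgue point of $t\mapsto u(t)\in L^1_{\rm loc}$. The entropy balance then holds up to
the initial time.
\end{remark}

\end{document}
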